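# Arithmetic $\mathcal D$-modules over algebraic stacks of characteristic $p>0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an arbitrary field $k$ of characteristic $p>0$, we extend Caro's $p$-adic formalism of six operations from realizable varieties to all algebraic stacks locally of finite type, with finiteness and duality theorems. We determine exactly which morphisms of finite type preserve bounded constructible complexes under pushforward. We also show that overcoherence descends along any extension of the base valuation ring.

## Introduction

Fix a complete discrete valuation ring $\mathcal V$, with fraction field $K$ of characteristic $0$ and residue field $k$ of characteristic $p>0$. Berthelot's arithmetic $\mathcal D$-modules [Be2] live on smooth formal $\mathcal V$-schemes. The coefficients they provide are therefore first defined on *realizable* schemes, those which embed in a proper smooth formal scheme.

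For perfect $k$, several formalisms of six operations are available. Caro and Tsuzuki treated overholonomic $F$-complexes on realizable schemes [CT]. Caro treated holonomic $F$-complexes on quasi-projective schemes [Ca1], and quasi-unipotent complexes [Ca2]. Using Frobenius structures, Abe reached the stacks of finite type with finite diagonal [Ab].

For arbitrary $k$, the main result of [C] is a formalism on realizable schemes which needs no Frobenius structure. An extension to Abe's stacks is suggested there but not carried out. The later work [Ca3] concerns quasi-projective schemes over $k[[t]]$. Qin [Q] has constructed six operations, on schemes over any field, for the much larger category of all solid arithmetic $\mathcal D$-modules. He does not compare them with the overholonomic theory.

In this paper we remove realizability, with no finiteness or affineness assumption on automorphism groups. We start from a stable system of coefficients (1.2.1), for instance one of those constructed in [C]. To every algebraic stack $\mathcal X$ locally of finite type over $k$ we attach a stable $\infty$-category $D(\mathcal X)$ with a t-structure, and subcategories $D^b_c$, $D^-_c$, $D^+_c$ of complexes with constructible cohomology. We prove the following.

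1. On realizable schemes, $D^b_c$ is the category of [C], with its t-structure and operations (3.3.3).
2. The six operations exist on $D$ for every morphism, and $D$ satisfies smooth and proper descent. We have $f_!\simeq f_*$ if $f$ is proper with finite diagonal, and $f^!\simeq f^*[2d]$ if $f$ is smooth of relative dimension $d$ (4.1.1, 4.1.2).
3. The category $D^b_c$ is stable under $\otimes$, $\mathcal Hom$, $f^*$, $f^!$, and satisfies biduality (4.1.3).
4. If $f$ is of finite type, $f_!$ preserves $D^-_c$ and $f_*$ preserves $D^+_c$ (4.2.2).
5. These two functors preserve $D^b_c$ **if and only if** the reduced identity components of the relative geometric automorphism groups of $f$ are unipotent (4.3.1).

Thus bounded finiteness for all morphisms is false, and (5) gives its exact range. Statements (2)–(4) are the $p$-adic counterparts of theorems of Laszlo–Olsson [LO] and Liu–Zheng [LZ]. Tubach obtained such an extension for mixed Hodge modules [Tu]. The condition in (5) is the "safety" that Drinfeld and Gaitsgory introduced in characteristic zero for affine automorphism groups [DG].

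The paper is organized as follows. In the first chapter we descend overcoherence along arbitrary extensions of $\mathcal V$, where [C, 11.4] treats certain finite ones. This yields stable systems containing overconvergent $F$-isocrystals over imperfect fields. In the second chapter we lift the triangulated categories of [C] to $\infty$-categories, so that they can be glued. Only pullbacks and tensor products are lifted by hand. The canonical exchange morphisms are then shown to be invertible on stalks, which spares us from checking compatibilities among the isomorphisms of [C]. In the third chapter we deduce the formalism for algebraic spaces, using the machinery of [LZ] and [HM]. The last chapter deals with stacks.

We do not treat the couples $(Y,X)$ of [C] with $X$ non-proper. We compare our categories with earlier ones only on realizable schemes.

## Notation

Formal schemes are smooth, separated and quasi-compact over $\mathcal V$. The special fiber of $\mathfrak P$ is $P$, and $d_P$ is its dimension. Unless otherwise stated, schemes and algebraic spaces are separated of finite type over $k$. A *stack* is an algebraic stack in the sense of [LMB] (with separated quasi-compact diagonal), locally of finite type over $k$. This includes all schemes locally of finite type, separated or not.

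We abbreviate $\underrightarrow{LD}^{\mathrm b}_{\mathbb Q,*}(\widehat{\mathcal D}^{(\bullet)}_{\mathfrak P})$ to $LD_*(\mathfrak P)$, and $\mathbb R\underline\Gamma^\dagger_Y$ to $\Gamma_Y$. The functor $\varinjlim$ identifies $LD_{\mathrm{coh}}(\mathfrak P)$ with $D^{\mathrm b}_{\mathrm{coh}}(\mathcal D^\dagger_{\mathfrak P,\mathbb Q})$ [C, 1.3.8]. A *module* is an object of its heart. A coherent complex $\mathcal E$ is *overcoherent* if $({}^\dagger T)f^!\mathcal E$ is coherent for every smooth $f$ and every divisor $T$. Overcoherence is preserved by extraordinary pullbacks, proper pushforwards and the functors $\Gamma_Y$ [C, 11.2.13].

## 1. Stable systems of coefficients

### 1.1. Descent of the base

Let $\mathcal V\to\mathcal W$ be any local morphism of complete discrete valuation rings of mixed characteristic, and put $L=\operatorname{Frac}\mathcal W$. An index $\mathcal W$ denotes base change. It commutes with $f^!$, $f_+$, $\Gamma_Y$, tensor products and duality [C, 11.1.2].

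**1.1.1.** Choose a topological basis $I$ of $\mathcal W$ over $\mathcal V$ containing $1$. For a $K$-Banach space $M$, the space $M':=L\widehat\otimes_KM$ consists of the families in $M^I$ tending to zero. Hence $M\mapsto M'$ preserves kernels and surjections, and $M$ is functorially a direct summand of $M'$.

Let $\mathfrak X$ be affine and let $T$ be a principal divisor of $X$. Let $A_m$ and $B_m$ be the global sections of $\widehat{\mathcal D}^{(m)}_{\mathfrak X,\mathbb Q}$ and $\widehat{\mathcal D}^{(m)}_{\mathfrak X}(T)_{\mathbb Q}$. These are noetherian Banach algebras, and $A'_m,B'_m$ are the corresponding algebras for $\mathfrak X_{\mathcal W}$. Write $A,B,A',B'$ for the inductive limits. We use theorems A and B for coherent modules [Be1, 3.6, 4.3].

The global sections of a coherent $\mathcal D^\dagger_{\mathfrak X}({}^\dagger T)_{\mathbb Q}$-module $\mathcal E$ have the form $E=\varinjlim E_m$, where $E_m=B_m\otimes_{B_{m_0}}E_{m_0}$ is finite over $B_m$. Those of $\mathcal E_{\mathcal W}$ are $E'=\varinjlim E'_m$. On finite $B_m$-modules the functor $B'_m\otimes_{B_m}M=M'$ is exact. Thus $B\to B'$ is flat. Since moreover $E\subset E'$, base change of coherent complexes is t-exact and conservative.

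**Proposition 1.1.2.** *Let $\mathcal E$ be a coherent $\mathcal D^\dagger_{\mathfrak X}({}^\dagger T)_{\mathbb Q}$-module on a formal scheme $\mathfrak X$. If $\mathcal E_{\mathcal W}$ is coherent over $\mathcal D^\dagger_{\mathfrak X_{\mathcal W},\mathbb Q}$, then $\mathcal E$ is coherent over $\mathcal D^\dagger_{\mathfrak X,\mathbb Q}$.*

*Proof.* We may work in the situation of 1.1.1. Then $E'$ is finitely presented over $A'$.

1) Choose generators $e_1,\dots,e_r$ of $E'$ coming from some $E'_n$. For $m\ge n$, consider the Banach space
$$F_m=\Big\{(x,a)\in E'_n\times (A'_m)^r \;:\; x=\sum_j a_je_j\text{ in }E'_m\Big\}.$$
The projections of the $F_m$ cover $E'_n$. By Baire's theorem and the open mapping theorem, one of the maps $F_m\to E'_n$ is surjective and open.

Since $L\otimes_KE_n$ is dense in $E'_n$, it contains elements $e_i^*$ such that $e_i^*=e_i+\sum_ja_{ij}e_j$ in $E'_m$, with $\|a_{ij}\|<1$. The matrix $1+(a_{ij})$ is invertible over $A'_m$, so the $e_i^*$ generate $E'$. Hence there is a map $A^s\to E$ such that $A'^s\to E'$ is surjective.

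2) For large $m$ put $N_m=\ker(A_m^s\to E_m)$. The kernel of $A'^s\to E'$ is $\varinjlim N'_m$, and it is finitely generated. It is therefore generated by one $N'_m$, hence by finitely many generators of $N_m$. We obtain a complex
$$(\mathcal D^\dagger_{\mathfrak X,\mathbb Q})^t\to(\mathcal D^\dagger_{\mathfrak X,\mathbb Q})^s\to\mathcal E\to0$$
whose base change is exact, by theorem A. Its sections over an affine open $\mathfrak U$ are a direct summand of the sections of its base change over $\mathfrak U_{\mathcal W}$. The latter form an exact sequence by theorem B. So the complex is exact. ∎

**Theorem 1.1.3.** *A complex $\mathcal E\in LD_{\mathrm{coh}}(\mathfrak X)$ is overcoherent as soon as $\mathcal E_{\mathcal W}$ is.*

*Proof.* Let $f:\mathfrak Y\to\mathfrak X$ be smooth and let $T$ be a divisor of $Y$. The complex $({}^\dagger T)f^!\mathcal E$ is coherent over $\widehat{\mathcal D}^{(\bullet)}_{\mathfrak Y}(T)$. By 1.1.1 and 1.1.2, the cohomology modules of its limit are coherent over $\mathcal D^\dagger_{\mathfrak Y,\mathbb Q}$. By [C, 2.4.2], these two properties imply that it belongs to $LD_{\mathrm{coh}}(\mathfrak Y)$. ∎

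### 1.2. Definition and examples

**Definition 1.2.1.** A *stable system* $\mathfrak C$ assigns to each proper formal scheme $\mathfrak P$ a thick triangulated subcategory $\mathfrak C(\mathfrak P)$ of overcoherent complexes, subject to the following conditions.

* **(S1)** It contains $\mathcal O_{\mathfrak P}$ and is stable under $f^!$, $f_+$, $\Gamma_Y$, $\widehat\otimes^{\mathbb L}_{\mathcal O}$, $\mathbb D$ and $\mathcal H^n$.
* **(S2)** The dual of a module of $\mathfrak C(\mathfrak P)$ is a module.
* **(S3)** Let $\mathcal M$ be such a module, and let $Z$ be an irreducible component of its support. For all closed points $y$ in a dense open of $Z$, the complex $\Gamma_y\mathcal M$ is nonzero and concentrated in degree $\dim Z$.

**Example 1.2.2.** The data of coefficients of [C, 11.6.6 and 11.6.10] are stable systems. Condition (S1) is part of those theorems. The objects are overcoherent after any base change, hence holonomic [C, 11.3.7], which is (S2).

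For (S3) we use [C, 12.1.8]. After a finite base change with radicial residue extension, $\mathcal M$ is, near the generic point of $Z$, the module attached to a nonzero convergent isocrystal on a smooth variety. A further such base change makes a given closed point $y$ étale over the base field. Then $\Gamma_y\mathcal M$ is the pushforward of the fiber of this isocrystal, placed in degree $\dim Z$. We conclude by 1.1.1.

**Proposition 1.2.3.** *Suppose that the residue field of $\mathcal W$ is radicial over $k$, and let $\mathfrak C'$ be a stable system over $\mathcal W$. The coherent complexes whose base change lies in $\mathfrak C'$ form a stable system over $\mathcal V$.*

*Proof.* These complexes are overcoherent by 1.1.3. Their images under $f^!$, $f_+$ and $\Gamma_Y$ are thus coherent. So are their duals, cohomology modules and exterior products [C, 7.5.1]. All these have their base change in $\mathfrak C'$. Pulling back exterior products to the diagonal gives tensor products, whence (S1). Conditions (S2) and (S3) follow from 1.1.1, since $P_{\mathcal W}\to P$ is a homeomorphism. ∎

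**Corollary 1.2.4.** *Suppose that a power of the Frobenius of $k$ lifts to an endomorphism $\sigma$ of $\mathcal V$. There is a stable system with the following property. If $X\subset P$ is smooth and closed, $T$ is a divisor of $P$ cutting out a divisor of $X$, and $E$ is an overconvergent $F$-isocrystal on $X\setminus T$, then the system contains the module $\mathrm{sp}_+E$ of [C, 6.4].*

*Proof.* Let $\mathcal W$ be the completion of $\varinjlim_\sigma\mathcal V$. As $\sigma(p)=p$, this is a discrete valuation ring. Its residue field is the perfect closure of $k$, and $\sigma$ is bijective on it.

Let $\mathfrak C'$ be the category of [Ab, 1.1.1], generated by the overholonomic modules admitting a Frobenius structure. It satisfies (S1) by [Ab, 1.1.3]. Its modules are holonomic and are generically isocrystals on their support [CT], which gives (S2) and (S3). We apply 1.2.3 to it.

By construction $(\mathrm{sp}_+E)_{\mathcal W}=\mathrm{sp}_+(E_{\mathcal W})$, and this lies in $\mathfrak C'$ by [CT]. Finally, $\mathrm{sp}_+E$ is $\mathcal D^\dagger_{\mathfrak P,\mathbb Q}$-coherent by 1.1.2. ∎

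From now on we fix a stable system $\mathfrak C$.

## 2. Coefficients over realizable schemes

### 2.1. Lifting to $\infty$-categories

**2.1.1.** A *frame* $(Y,\mathfrak P)$ is a proper formal scheme together with an immersion $Y\to P$. Let $\mathfrak C(Y,\mathfrak P)$ be the essential image of $\Gamma_Y$ in $\mathfrak C(\mathfrak P)$. It carries the product $\widetilde\otimes=\widehat\otimes^{\mathbb L}_{\mathcal O}[-d_P]$. A morphism of frames $(u,f):(Y',\mathfrak P')\to(Y,\mathfrak P)$ gives functors $u^!=\Gamma_{Y'}f^!$ and $u_+=f_+$. We use the following results.

(a) There are isomorphisms
$$\Gamma_Y\Gamma_{Y'}\simeq\Gamma_{Y\cap Y'},\quad \Gamma_Y\simeq\Gamma_Y\mathcal O\,\widehat\otimes^{\mathbb L}-,\quad f^!\Gamma_Y\simeq\Gamma_{f^{-1}Y}f^!,\quad \Gamma_Yf_+\simeq f_+\Gamma_{f^{-1}Y}.$$
For $Z$ closed there is a triangle $\Gamma_Z\to\mathrm{id}\to\Gamma_{P\setminus Z}$, and $\operatorname{Hom}(\Gamma_Z-,\Gamma_{P\setminus Z}-)=0$ [C, 9.1.1, 9.3.1, 9.4.3, 10.1.1].

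(b) If $u$ is proper, $u_+$ is left adjoint to $u^!$. If $u$ is the identity, they are quasi-inverse equivalences. This is [C, 12.2.1] for overcoherent complexes.

**Proposition 2.1.2.** *There is a contravariant functor $C$ from realizable schemes to symmetric monoidal stable $\infty$-categories which induces $\mathfrak C(Y,\mathfrak P)$, $u^!$ and $\widetilde\otimes$ on homotopy categories.*

*Proof.* 1) Let $P_i$ be the reduction of $\mathfrak P$ modulo the $(i+1)$-th power of the maximal ideal. Consider systems of left $\mathcal D^{(m)}_{P_i}$-modules, projective in $i$ and inductive in $m$, which are flat over the $\mathcal O_{P_i}$. Bounded above complexes of such systems form an ordinary symmetric monoidal category under $\otimes_{\mathcal O}$. It is pseudofunctorial in $\mathfrak P$ under $f^*$. Both operations preserve quasi-isomorphisms. Inverting these gives a functor to symmetric monoidal $\infty$-categories [Lu, 4.1.7.4]. Since flat resolutions exist, its values are the bounded above derived categories.

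By [Be2, 3.2.3], applied at each level, $\mathbb R\varprojlim_i$ identifies the subcategory of bounded quasi-coherent objects with $D^{\mathrm b}_{\mathrm{qc}}(\widehat{\mathcal D}^{(\bullet)}_{\mathfrak P})$. By definition, the two operations become $\widehat\otimes^{\mathbb L}_{\mathcal O}$ and $f^![d_P-d_{P'}]$. They preserve lim-ind-isogenies [C, 2.1.5, 3.1.2].

Verdier quotients by tensor ideals are functorially symmetric monoidal, and induce Verdier quotients on homotopy categories [NS, I.3]. We thus get a lift of $\mathfrak P\mapsto LD_{\mathrm{qc}}(\mathfrak P)$. We restrict it to $\mathfrak C$ and transport it by the shifts $[d_P]$. The operations are now $\widetilde\otimes$ and $f^!$.

2) For a frame, let $C(Y,\mathfrak P)$ be the quotient of this $\infty$-category by the kernel of $\Gamma_Y$. By 2.1.1(a), these kernels are tensor ideals and are respected by morphisms of frames. Hence $C(Y,\mathfrak P)$ is functorial in the frame.

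Let $X$ be the closure of $Y$. The functor $\Gamma_Y$ is the right adjoint of $\mathfrak C(X,\mathfrak P)\subset\mathfrak C(\mathfrak P)$, followed by the left adjoint of $\mathfrak C(Y,\mathfrak P)\subset\mathfrak C(X,\mathfrak P)$. So it identifies the homotopy category of the quotient with $\mathfrak C(Y,\mathfrak P)$.

3) Define $C$ by left Kan extension. Thus $C(Y)$ is the colimit of the $C(Y_1,\mathfrak P_1)$ over frames equipped with a morphism $Y\to Y_1$. We claim that the frames on $Y$ itself are cofinal.

Fix such a frame $(Y,\mathfrak P_0)$. We must contract the category of frames $(Y,\mathfrak P)$ mapping to a given $(Y_1,\mathfrak P_1)$ over $Y\to Y_1$. The natural maps
$$\mathfrak P\leftarrow\mathfrak P\times\mathfrak P_0\to\mathfrak P_1\times\mathfrak P_0$$
connect its identity functor to a constant functor, which proves the claim. The case $\mathfrak P_1=\operatorname{Spf}\mathcal V$ shows that the category of frames on $Y$ is weakly contractible. Its transition functors are equivalences by 2.1.1(b). Hence $C(Y,\mathfrak P)\simeq C(Y)$. ∎

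**Notation 2.1.3.** As is done for $\mathcal D$-modules in characteristic zero in [Sc, Appendix to Lecture VIII], we pass to opposite categories. Put $D^b_c(Y):=C(Y)^{\mathrm{op}}$, and write $u^*$, $\otimes$, $1$ for its pullbacks, product and unit. It is $K$-linear, and idempotent complete since $\mathfrak C$ is thick. For a closed point $y$, the pullback $A_y$ of $A$ to $y$ is its *stalk*. We record three properties.

* **(L)** Let $i$ be a closed immersion with open complement $j$. Then $i^*$ has a fully faithful right adjoint $i_*$, and $j^*$ has a fully faithful left adjoint $j_!$. We have $i^*j_!=0$ and a triangle $j_!j^*\to\mathrm{id}\to i_*i^*$.
* **(P)** If $f$ is proper, $f^*$ has a right adjoint $f_*$. If $A$ vanishes on $f^{-1}(Z)$, then $f_*A$ vanishes on $Z$.
* **(St)** An object whose stalks all vanish is zero.

The first two restate 2.1.1, since an exact functor of stable $\infty$-categories has an adjoint as soon as its homotopy functor has one. For (St), apply (S3) to the cohomology modules along an irreducible component of the union of their supports.

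### 2.2. Stalks and exchange morphisms

For a finite $k$-scheme $S$, let $S\to S^{\mathrm{et}}$ be its maximal étale quotient. Let $\mathcal V_S$ be the finite étale $\mathcal V$-algebra lifting $S^{\mathrm{et}}$, and put $K_S=\mathcal V_S[1/p]$. This depends only on the Galois set $S(\bar k)$. Hence $S\mapsto K_S$ turns fiber products into tensor products.

**Lemma 2.2.1.** *There is a symmetric monoidal equivalence $D^b_c(S)\simeq\operatorname{Perf}(K_S)$, functorial in the finite $k$-scheme $S$. In a frame, the unit is a module.*

*Proof.* Suppose first that $S$ is étale, and frame it by $\operatorname{Spf}\mathcal V_S$. The unit then generates the category, and its endomorphism algebra is $K_S$ in degree zero. This gives a functorial equivalence.

It remains to see that $u^!$ is an equivalence for $u:S\to S^{\mathrm{et}}$. We may assume that $S$ is a reduced point, embedded in a projective space $f:\mathfrak P\to\operatorname{Spf}\mathcal V_S$. After a finite base change with radicial residue extension, $S$ has the same support as a section $s$ of $f$. By the Berthelot–Kashiwara theorem [C, 5.1.3, 10.1.2], $f_+$ then becomes an equivalence on coherent complexes supported on $S$, with inverse $\Gamma_Sf^!\simeq s_+$.

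By 1.1.1, it follows that $u_+$ is conservative, that $u^!1$ is a module, and that $u_+u^!1$ is a $K_S$-line in degree zero. The counit $u_+u^!1\to1$ is nonzero, because it is adjoint to the identity of $u^!1\neq0$. It is therefore invertible, and $u^!$ is fully faithful. Its left adjoint being conservative, $u^!$ is an equivalence. ∎

**Proposition 2.2.2.** *Let $f:X\to Y$ and $g:Y'\to Y$ be morphisms of realizable schemes, with $f$ proper, and let $f',g'$ be their base changes. The morphisms defined by adjunction*
$$g^*f_*A\to f'_*g'^*A,\qquad f_*A\otimes B\to f_*(A\otimes f^*B)$$
*are isomorphisms.*

*Proof.* 1) Suppose that $g$ is a closed immersion. The first morphism is then
$$g^*f_*A\to g^*f_*g'_*g'^*A\simeq g^*g_*f'_*g'^*A\simeq f'_*g'^*A.$$
Its fiber is $g^*f_*j_!j^*A$, where $j$ is the complement of $g'$. This vanishes by (P).

2) By 1) and (St), it suffices to check the projection formula when $Y$ is a point. Then $B$ is dualizable by 2.2.1, and the formula is automatic.

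3) Exchange morphisms are compatible with pasting of squares. So 1) and (St) reduce base change to the case where $Y$ and $Y'$ are points. If $f$ is finite, all four schemes are then finite, and 2.2.1 applies. Thus base change holds for finite $f$ and arbitrary $g$.

4) Let $f$ be proper and let $Y,Y'$ be points. The functor $g_*$ is conservative. By 2) for $g$, it suffices to show that $g_*1\otimes f_*A\to g_*f'_*g'^*A$ is invertible. This map equals the composite
$$g_*1\otimes f_*A\to f_*(f^*g_*1\otimes A)\to f_*(g'_*1\otimes A)\to f_*g'_*g'^*A,$$
since both are adjoint to the tensor product of the pullbacks of the two counits. The three arrows are invertible by 2), 3) and 2) respectively. ∎

### 2.3. A duality formula

The next formula is classical in nature; compare [AC, Appendix].

**Lemma 2.3.1.** *Let $a:\mathfrak P\to\operatorname{Spf}\mathcal V$ be proper. There is an isomorphism, functorial in $\mathcal F,\mathcal G\in\mathfrak C(\mathfrak P)$,*
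$$\operatorname{Hom}(\mathbb D\mathcal G,\mathcal F)\simeq \mathrm H^0a_+(\mathcal G\,\widetilde\otimes\,\mathcal F).$$

*Proof.* Put $d=d_P$, and let $F,G$ be the limits of $\mathcal F,\mathcal G$. Coherent complexes are perfect and satisfy biduality [C, 3.1.7]. So the left side is
$$\mathrm H^{-d}\big(P,(\Omega^d\otimes_{\mathcal O}G)\otimes^{\mathbb L}_{\mathcal D^\dagger_{\mathfrak P,\mathbb Q}}F\big).$$
On each $P_i$ and at each level, we have the canonical isomorphism
$$\Omega^d\otimes^{\mathbb L}_{\mathcal D}(\mathcal G\otimes^{\mathbb L}_{\mathcal O}\mathcal F)\simeq(\Omega^d\otimes_{\mathcal O}\mathcal G)\otimes^{\mathbb L}_{\mathcal D}\mathcal F.$$
So the right side is
$$\varinjlim_m\mathrm H^{-d}\big(P,(\Omega^d\otimes_{\mathcal O}\mathcal G^{(m)})\widehat\otimes^{\mathbb L}_{\widehat{\mathcal D}^{(m)}}\mathcal F^{(m)}\big)_{\mathbb Q}.$$
Cohomology on $P$ commutes with filtered colimits. Hence completion gives a natural map from the first group to the second.

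To see that it is bijective, we may replace $\mathcal F$ by an isomorphic system with $\mathcal F^{(m)}$ coherent over $\widehat{\mathcal D}^{(m)}$ for large $m$ [C, 1.3.6, 1.3.8]. Then $\mathcal F^{(m)}$ is perfect and $\mathcal G^{(m)}$ is quasi-coherent, so their tensor product is already complete. ∎

### 2.4. The t-structure

**2.4.1.** Let $\mathfrak U\subset\mathfrak P$ be an open in which $Y$ is closed. The t-structure of $\mathfrak C(Y,\mathfrak P)$ is defined by restriction to $\mathfrak U$, and does not depend on the frame [C, 12.1.5, 12.2.2]. We give $D^b_c(Y)$ the opposite t-structure $({}^pD^{\le0},{}^pD^{\ge0})$. In (L), the functors $j^*$ and $i_*$ are t-exact. So is $j_!$ when the closed subset is cut out by a divisor of $P$ [C, 12.1.6].

By (S3), for $Y$ nonempty and $A\in D^b_c(Y)$, there is a nonempty irreducible open $U$, of dimension $e$ say, such that for every $n$ and every closed $y\in U$,
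$${}^p\mathcal H^n(A)|_U\neq0\iff \mathrm H^{n-e}(A_y)\neq0.\tag{2.4.1.1}$$

**Lemma 2.4.2** (compare [Ab, 1.3]). *Let $A,B\in D^b_c(Y)$.*

1. *We have $A\in{}^pD^{\le0}$ if and only if, for all $n$, the closure of $\{y:\mathrm H^n(A_y)\ne0\}$ is empty or of dimension at most $-n$.*
2. *Suppose $Y$ affine. If the stalks of $A$ lie in degrees $\le0$ and those of $B$ in degrees $\ge1$, then $\operatorname{Hom}(A,B)=0$.*

*Proof.* 1) By adjunction, $i^*$ and $j_!$ are right t-exact. Hence each of the two conditions holds for $A$ if and only if it holds for $j^*A$ and $i^*A$. We conclude by (2.4.1.1) and noetherian induction.

2) Frame $Y$ by a projective space, and argue by induction on a closed subset $Z$ supporting $B$. Choose $U\subset Z$ as in (2.4.1.1) for $B|_Z$. After shrinking, its complement is cut out by a hypersurface. By induction we may replace $B$ by the extension by zero of $B|_U$, and then $Y$ by $\overline U$. Now $B\in{}^pD^{\ge e+1}$, whereas $A\in{}^pD^{\le e}$ by 1). ∎

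## 3. Six operations over algebraic spaces

### 3.1. Proper pushforwards and generic splittings

**Definition 3.1.1.** For a stack $\mathcal X$, put
$$D(\mathcal X)=\varprojlim_{Y\to\mathcal X}\operatorname{Ind}D^b_c(Y),\qquad D^b_c(\mathcal X)=\varprojlim_{Y\to\mathcal X}D^b_c(Y),$$
where $Y$ runs over realizable schemes. The objects of $D^b_c(\mathcal X)$ are called *constructible*. The category $D(\mathcal X)$ is presentable, so $f^*$ and $\otimes$ have right adjoints $f_*$ and $\mathcal Hom$.

Call a morphism *good* if, for each of its base changes $f$, the functor $f_*$ preserves colimits and constructibility, satisfies the projection formula and commutes with base change. It is enough to test this over realizable bases. Indeed, we have $D(\mathcal X')=\varprojlim_{Y\to\mathcal X}D(\mathcal X'\times_{\mathcal X}Y)$, and adjoints which commute with the transition functors pass to the limit [Lu, 4.7.4.18].

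By 2.2.2, closed immersions, the projections $\mathbb P^n_{\mathcal X}\to\mathcal X$, and their composites are therefore good. On realizable schemes, (L) implies that $j_!$ commutes with base change and satisfies the projection formula, as one sees on the open and on its complement. By the same limit argument, these properties and (L) hold on all stacks.

**Proposition 3.1.2.** *Proper representable morphisms are good.*

*Proof.* Let $f:X\to Y$ be proper, with $Y$ realizable and $X$ an algebraic space. By Chow's lemma [St, Tag 088P], there are a closed subscheme $X'\subset\mathbb P^n_Y$ and a $Y$-morphism $g:X'\to X$ which is an isomorphism over a dense open $j:U\to X$. Since $X'$ is closed in $\mathbb P^n_X$ as well, both $g$ and $fg$ are good.

Base change for $g$ gives $j_!j^*A\simeq g_*g^*j_!j^*A$. If $i$ is the complement of $j$, we get a triangle
$$g_*(g^*j_!j^*A)\to A\to i_*(i^*A).$$
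By noetherian induction, $(fi)_*$ has the required properties. By pasting, the exchange morphisms of $f$ are then invertible on both outer terms, hence on $A$. Applying $f_*$ to the triangle also shows that it preserves colimits and constructibility. ∎

**Lemma 3.1.3.** *Let $\mathcal X$ be a nonempty stack of finite type such that $G^0_{\mathrm{red}}$ is unipotent for each of its geometric automorphism groups $G$. Let $\mathcal Z\to\mathcal X$ be surjective. There are a nonempty open $\mathcal U\subset\mathcal X$, an affine scheme $S$ and morphisms $S\xrightarrow{a}\mathcal U'\xrightarrow{b}\mathcal U$ such that:*

1. *$ba$ lifts to $\mathcal Z$;*
2. *$b$ is finite representable, and $1\to b_*1$ has a retraction;*
3. *smooth locally on $\mathcal U'$, the morphism $a$ is the projection from an affine space. It is an isomorphism if the automorphism groups are finite.*

*Proof.* Choose $\mathcal U$ such that $\mathcal U_{\mathrm{red}}$ is a gerbe over a normal integral affine scheme $S_0$ [LMB, 11.5]. Over an algebraic closure of the function field of $S_0$, this gerbe has an object which lifts to $\mathcal Z$. Let $G$ be its automorphism group. The subgroup $N=G^0_{\mathrm{red}}$ is an affine space as a variety.

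After shrinking $S_0$, these data spread out over the normalization $S$ of $S_0$ in a finite normal extension. We get flat $S$-groups $N\subset G^0\subset G$ such that $N\simeq\mathbb A^n_S$, the quotient $G^0/N$ is finite radicial over $S$, and $G/G^0$ is finite constant. Let $a:S\to BN$ be the tautological map, and let $b$ be the composite
$$BN\to BG^0\to BG=\mathcal U_{\mathrm{red}}\times_{S_0}S\to\mathcal U_{\mathrm{red}}\to\mathcal U.$$

Only the retraction remains to be found, and we may treat each arrow $c$ of this composite separately. It is finite representable, and a finite group $\Sigma$ acts on its source, over its target and transitively on geometric fibers. The four groups are $1$, $G/G^0$, $\operatorname{Aut}(S/S_0)$ and $1$. Averaging over $\Sigma$ cuts out a constructible direct summand $(c_*1)^\Sigma$ of $c_*1$. By 3.1.2 and 2.2.1, the map $1\to(c_*1)^\Sigma$ is invertible on stalks. Hence it is invertible. ∎

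**Corollary 3.1.4.**

1. *If $u$ is a surjective morphism of stacks, then $u^*$ is conservative, and $A$ is constructible as soon as $u^*A$ is.*
2. *Let $g$ be a proper representable surjection onto a stack of finite type with finite automorphism groups. Then $g_*1$ is descendable: the thick tensor ideal it generates contains $1$.*

*Proof.* For 1), we may assume that the target is realizable. Apply 3.1.3 to $u$. Then $A|_{\mathcal U}$ is a retract of $b_*b^*A$, and $b$ factors through $u$. So both assertions hold on $\mathcal U$. For 2), applying 3.1.3 to $g$ shows that $1\to g_*1$ has a retraction on $\mathcal U$.

In both cases we conclude by noetherian induction, using (L) and the projection formulas for $j_!$ and $i_*$. ∎

### 3.2. Reminder on abstract formalisms

**3.2.1.** A *formalism of six operations* is a lax symmetric monoidal functor from a category of correspondences to presentable stable $\infty$-categories [HM, 3.1]. It supplies the adjoint pairs $(\otimes,\mathcal Hom)$, $(f^*,f_*)$ and $(f_!,f^!)$. It also supplies coherent composition, base change and projection isomorphisms for $f_!$.

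Put $\omega_f=f^!1$. A morphism $f:X\to Y$ is *suave* if the exchange morphism $p_1^*\omega_f\to p_2^!1$ on $X\times_YX$ is invertible. In that case $f^!\simeq\omega_f\otimes f^*$, the object $\omega_f$ commutes with base change, and $*$-pushforwards commute with base change along $f$. For the dual notion of *prim* morphism we refer to [HM, 4.5].

If $f$ and its iterated diagonals are suave, $f$ is called *cohomologically étale*, and $f^!\simeq f^*$ canonically. If they are prim, $f$ is called *cohomologically proper*, and $f_!\simeq f_*$ canonically [HM, 4.6]. A *$*$-cover* (resp. *$!$-cover*) is a family along which $*$-pullbacks (resp. $!$-pullbacks) satisfy descent after every base change.

We use the following results.

* **(H1)** Let $D$ be a contravariant functor from algebraic spaces to presentably symmetric monoidal stable $\infty$-categories. Assume that $j^*$ has a left adjoint $j_!$ for open immersions, and that $f^*$ has a colimit-preserving right adjoint for proper morphisms. Assume that both satisfy base change and the projection formula, and that $j_!f'_*\to f_*j'_!$ is invertible in cartesian squares. Then $D$ extends to a formalism in which open immersions are cohomologically étale and proper morphisms are cohomologically proper. See [LZ], [HM, 3.3.3] and [DK]; compactifications exist by [CLO].
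* **(H2)** Suave and prim morphisms are stable under composition and base change. Both properties can be checked on a $*$-cover of the target. Suaveness can be checked on a $*$-cover of the source by suave morphisms [HM, 4.5.7–4.5.9].
* **(H3)** A universally conservative family of suave morphisms is a $*$-cover and a $!$-cover. See [HM, 4.7.1], and [Ma, B.15] for $!$-descent along infinite families.
* **(H4)** Let $g$ be prim, with $g_*1$ descendable. Then $g$ is a $*$-cover, and $f$ is prim as soon as $fg$ is [HM, 4.7.4, 4.7.5].
* **(H5)** A formalism which is a sheaf on a subcanonical site extends to the sheaves of spaces on that site, the categories being given by right Kan extension. The functor $f_!$ is then defined on a class of morphisms with two closure properties. It contains $f$ if it contains the base changes of $f$ to all objects of the site. It contains $f$ if it contains the composites of $f$ with a $!$-cover of its source [HM, 3.4.11].

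### 3.3. Construction, duality and smooth morphisms

**Proposition 3.3.1.** *The functor $D$ extends to a formalism of six operations on algebraic spaces, in which open immersions are cohomologically étale and proper morphisms are cohomologically proper.*

*Proof.* We apply (H1), using 3.1.1 and 3.1.2. The map $j_!f'_*\to f_*j'_!$ is invertible over the open subspace, and both sides vanish on its complement by proper base change. ∎

Write $\omega_Y$ for $\omega_f$ when $f$ is the structural morphism, and put $\mathbb D_Y=\mathcal Hom(-,\omega_Y)$. In any formalism we have
$$f^!\mathbb D\simeq\mathbb Df^*,\qquad f_*\mathbb D\simeq\mathbb Df_!,\qquad\mathcal Hom(A,\mathbb DB)\simeq\mathbb D(A\otimes B).\tag{3.3.1.1}$$
For a morphism $u$ of realizable schemes, factor $u$ into an open immersion and a proper morphism within a frame. This shows that $u_!$ preserves $D^b_c$, and that it is there the opposite of the functor $u_+$ of 2.1.1.

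**Proposition 3.3.2.** *For a frame $(Y,\mathfrak P)$, the functor $\mathbb D_Y$ preserves $D^b_c(Y)$ and is given there by $\Gamma_Y\mathbb D$. It reverses the t-structure, and $A\to\mathbb D_Y\mathbb D_YA$ is invertible for constructible $A$.*

*Proof.* Suppose first that $Y=P$. For constructible $A,B$, Lemma 2.3.1 gives
$$\operatorname{Hom}_{D(P)}(B,\mathbb D_PA)=\operatorname{Hom}(a_!(A\otimes B),1)=\mathrm H^0a_+(A\widetilde\otimes B)\simeq\operatorname{Hom}_{D(P)}(B,\mathbb DA).$$
The objects $B$ generate $D(P)$. Hence $\mathbb D_PA\simeq\mathbb DA$, functorially in $A$.

For a closed immersion $i:X\to P$ we have $i_*\mathbb D_X\simeq\mathbb D_Pi_*$. So $\mathbb D_X$ preserves $D^b_c(X)$ and is fully faithful on it. Since it is adjoint to its own opposite, the biduality map is invertible.

Finally, let $j:Y\to X$ be open. Then $j^*$ commutes with duality and with the biduality map, and $A\simeq j^*j_!A$. This gives the result for $Y$. The assertion on t-structures follows from (S2). ∎

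**3.3.3 (Comparison).** Identify the homotopy category of $D^b_c(Y)$ with $\mathfrak C(Y,\mathfrak P)$ by means of the dual functor. This respects t-structures. By 3.3.2 and (3.3.1.1), the functors $u^*,u_*,u_!,u^!$ preserve constructibility on realizable schemes, and become the functors $u^+,u_+,u_!,u^!$ of [C, 12.3.2]. The product $\otimes$ becomes $\mathbb D(\mathbb D-\widetilde\otimes\,\mathbb D-)$.

**Proposition 3.3.4.** *For morphisms of algebraic spaces, the following hold.*

1. *Étale morphisms are cohomologically étale.*
2. *A smooth morphism $f$ of relative dimension $d$ is suave, and $\omega_f$ is locally isomorphic to $1[2d]$.*
3. *For $a:\mathbb A^n_Y\to Y$, we have $\omega_a\simeq1[2n]$, and $a_!a^!\to\mathrm{id}$ is invertible.*

*Proof.* 1) The diagonal is an open immersion, so it suffices to prove suaveness. By (H2) and (H3), we may consider an étale morphism $Y'\to Y$ of affine schemes.

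Let $X$ be the disjoint union of the normalizations of the components of $Y$ in finite extensions splitting the generic fibers of $Y'$. Each component of $Y'\times_YX$ is étale, separated and birational over a component of $X$. It is thus open in $X$, by Zariski's main theorem. So $Y'\times_YX\to X$ is suave. By 3.1.4 and (H4), $X\to Y$ is a $*$-cover, and (H2) applies.

2) By 1) and (H2), it suffices to treat $f:\mathbb P^1\to\operatorname{Spec}k$. Since $\mathbb D\mathcal O\simeq\mathcal O$ [C, 6.3.8], Proposition 3.3.2 gives $\omega_P\simeq1[2d_P]$ for every proper $\mathfrak P$. Apply this to $\mathbb P^1$ and to $\mathbb P^1\times\mathbb P^1$. We find that both sides of $p_1^*\omega_f\to p_2^!1$ are isomorphic to $1[2]$.

On $\mathbb P^1\times\mathbb P^1$ we have $\operatorname{End}(1)=\operatorname{End}_{\mathcal D^\dagger}(\mathcal O_{\mathbb Q})=K$. So we need only show that this map is nonzero. It is adjoint to the image under $f^*$ of the counit $f_!f^!1\to1$. The counit is nonzero because $f^!1\ne0$. Being a nonzero map to $K$ in the derived category of $K$, it has a section. Its pullback is therefore nonzero.

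3) The first assertion follows from the proof of 2). For the second, base change, composition and the projection formula reduce us to $a_!a^!1\to1$ for $\mathbb A^1_k$. The dual of this map is $K\to\mathbb R\operatorname{End}(1_{\mathbb A^1})$. By 2.1.1(a) and the Spencer resolution, the target is the de Rham complex of $K\langle t\rangle^\dagger$. Its cohomology is $K$. ∎

## 4. Formalism of Grothendieck six operations over algebraic stacks

### 4.1. The operations

**Theorem 4.1.1.** *The functor $D$ extends to a formalism of six operations on stacks, with $f_!$ and $f^!$ defined for every morphism. Smooth morphisms are suave. Proper morphisms with finite diagonal satisfy $f_!\simeq f_*$. Smooth surjections and proper representable surjections are $*$-covers.*

*Proof.* 1) By 3.3.4, 3.1.4 and (H3), $D$ is an étale sheaf on algebraic spaces. Apply (H5). By transitivity of Kan extensions, the categories obtained are those of 3.1.1.

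Cover a stack $\mathcal X$ by smooth morphisms $U_\alpha\to\mathcal X$ with $U_\alpha$ affine. They are representable, separated and of finite type, so they admit $!$-functors. They are suave by (H2). Since they have sections étale locally, they form a $*$-cover, and by (H3) also a $!$-cover. Hence every morphism from $\mathcal X$ to an algebraic space admits $!$-functors. By (H5) again, so does every morphism of stacks.

By (H2), smooth morphisms are suave and proper representable morphisms are prim. Descent can be checked after base change to affine schemes. For proper representable surjections it thus follows from 3.1.4 and (H4).

2) Let $f:\mathcal X\to\mathcal Y$ be proper with finite diagonal. Its iterated diagonals are proper representable, hence prim. To show that $f$ is prim, we may assume $\mathcal Y$ affine. There is then a finite surjection $g:Z\to\mathcal X$ from a scheme [EHKV, 2.7]. Both $g$ and $fg$ are prim, and $g_*1$ is descendable by 3.1.4. We conclude by (H4). ∎

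**Theorem 4.1.2** (Poincaré duality). *Fix an isomorphism $\omega_{\mathbb A^1}\simeq1[2]$. For every smooth morphism $f:\mathcal X\to\mathcal Y$ of relative dimension $d\in\mathbb Z$, it determines an isomorphism $f^!\simeq f^*[2d]$.*

*Proof.* We must trivialize $o_f:=\omega_f[-2d]$. These objects commute with base change, are multiplicative under composition, and are canonically trivial for étale morphisms.

Call *chart* of a smooth morphism $X\to Y$ of affine schemes an étale $Y$-morphism $\phi:X\to\mathbb A^d_Y$. A chart defines a trivialization $t_\phi$. It is compatible with base change, étale localization and concatenation of charts.

1) We show that $t_\phi$ does not depend on $\phi$. Given charts $\phi_0$ and $\phi_1$, let $s$ be the coordinate of $\mathbb A^1$, and let $W$ be the étale locus of
$$(1-s)\phi_0+s\phi_1:\ X\times\mathbb A^1\to\mathbb A^d_{Y\times\mathbb A^1}.$$
It contains $X\times\{0,1\}$. So its complement $r:Z\to X$ has finite fibers, and the stalks of $r_!1$ lie in degree zero.

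Let $q:W\to X$ be the projection. By (L) and 3.3.4, the cone of $q_!q^!1\to1$ is $r_!1[2]$. Apply $\operatorname{Hom}(-,1)$ and use 2.4.2. We find that $q^*:\operatorname{End}(1_X)\to\operatorname{End}(1_W)$ is bijective.

Over $Y\times\mathbb A^1$, the scheme $W$ has the two charts $(1-s)\phi_0+s\phi_1$ and $\phi_0$. The ratio of their trivializations therefore comes from $X$. It equals $1$ at $s=0$, hence also at $s=1$.

2) By 2.4.2, the unit has no negative self-extensions on affine schemes, and by descent it has none on any stack. So the trivializations of $o_f$ form a sheaf of sets. For representable $f$, the $t_\phi$ thus glue to a trivialization $t_f$, compatible with base change and composition.

In general, let $u:U\to\mathcal X$ be smooth with $U$ affine. Then $t_{fu}$ and $t_u$ trivialize $u^*o_f$. By multiplicativity, these trivializations agree along smooth morphisms $U'\to U$. Hence they descend to $\mathcal X$. ∎

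**Theorem 4.1.3.** *Constructible objects on stacks are stable under $\otimes$, $\mathcal Hom$, $\mathbb D$, $f^*$ and $f^!$, and satisfy $A\simeq\mathbb D\mathbb DA$.*

*Proof.* For $\otimes$ and $f^*$ this is the definition. If $u$ is smooth of relative dimension $d$, then $u^*[d]$ commutes with $\mathbb D$ and with the biduality map, by 4.1.2 and (3.3.1.1). The assertions about $\mathbb D$ thus follow from 3.3.2 and 3.1.4, applied to a smooth affine cover. The remaining ones follow from (3.3.1.1). ∎

### 4.2. The t-structure and the finiteness theorem

**4.2.1.** For realizable $Y$, the t-structure of $D^b_c(Y)$ extends to $D(Y)$, both halves being stable under filtered colimits.

Let $f$ be a morphism of realizable schemes with fibers of dimension at most $d$. By 2.4.2, $f^*[d]$ is right t-exact on constructible objects. By duality, $f^![-d]$ is left t-exact on them. Both assertions extend to $D$: the functor $f^!$ commutes with colimits, because $f_!$ preserves compact objects. If $f$ is smooth of relative dimension $d$, then $f^*[d]$ is t-exact by 4.1.2.

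A limit along t-exact functors inherits a t-structure. We apply this to the semi-simplicial Čech nerve of a smooth affine cover, shifting each term by its relative dimension. We do so first for algebraic spaces and then for stacks. We obtain the unique t-structure on $D(\mathcal X)$ for which $u^*[d]$ is t-exact whenever $u:U\to\mathcal X$ is smooth of relative dimension $d$ and $U$ is affine. It restricts to $D^b_c(\mathcal X)$, where $\mathbb D$ reverses it.

Let $D^-_c(\mathcal X)$ consist of the objects with constructible cohomology which are bounded above on every quasi-compact open. Define $D^+_c(\mathcal X)$ likewise with "below". Their intersection is $D^b_c(\mathcal X)$.

If $f$ is a morphism of stacks of finite type, there is an integer $c$ such that
$$f^*[c],\ f_![c]\ \text{ are right t-exact},\qquad f^![-c],\ f_*[-c]\ \text{ are left t-exact}.\tag{4.2.1.1}$$
For $f^*$ and $f^!$ this is checked on smooth affine covers. The other two assertions follow by adjunction.

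**Theorem 4.2.2.** *Let $f:\mathcal X\to\mathcal Y$ be a morphism of finite type between stacks.*

1. *If $f$ is representable, then $f_!$ and $f_*$ preserve $D^b_c$.*
2. *In general, $f_!$ and $f^*$ preserve $D^-_c$, and $f_*$ and $f^!$ preserve $D^+_c$.*

*In particular, on a stack of finite type, the cohomology groups of a constructible object are finite-dimensional over $K$, with or without compact supports.*

*Proof.* All assertions are smooth local on $\mathcal Y$, which we assume affine.

1) The possibly non-separated space $\mathcal X$ has a finite stratification by affine schemes. By (L), the case of $f_!$ reduces to 3.3.3. The case of $f_*$ follows by duality.

2) By truncation and (4.2.1.1), it suffices to consider $A\in D^b_c$. Pullbacks are then covered by 4.1.3.

Let $u:U\to\mathcal X$ be a smooth surjection with $U$ affine, and let $J$ be the cone of $u_!u^!1\to1$. It is constructible by 1). We claim that its stalks lie in degrees $\le-1$. Indeed, let $F$ be the fiber of $u$ over a point $y$ finite over $k$. The dual of $(u_!u^!1)_y\to K_y$ is $K_y\to\mathbb R\operatorname{End}(1_F)$. The target lies in degrees $\ge0$, and the map is injective on $\mathrm H^0$ since $F$ is nonempty. This proves the claim.

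Put $B_n=J^{\otimes n}\otimes A$. By 2.4.2, we have $B_n\in{}^pD^{\le c'-n}$ with $c'$ independent of $n$. Let $A_n$ be the fiber of $A\to B_n$. It is a finite extension of the objects $u_!u^!B_m$ for $m<n$. So $f_!A_n$ is constructible, and so is $f_*\mathbb DA_n\simeq\mathbb Df_!A_n$.

By (4.2.1.1), the maps $f_!A_n\to f_!A$ and $f_*\mathbb DA\to f_*\mathbb DA_n$ are isomorphisms in any given cohomological degree once $n$ is large. Hence $f_!A\in D^-_c$ and $f_*\mathbb DA\in D^+_c$. By biduality, every constructible object has the form $\mathbb DA$. ∎

### 4.3. On the stability of boundedness

For $f:\mathcal X\to\mathcal Y$ and a geometric point $x$ of $\mathcal X$, put $G_x=\ker(\operatorname{Aut}(x)\to\operatorname{Aut}(f(x)))$.

**Theorem 4.3.1.** *For a morphism $f$ of finite type between stacks, the following are equivalent.*

* *(i) $f_!$ preserves $D^b_c$.*
* *(ii) $f_*$ preserves $D^b_c$.*
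* *(iii) $(G_x)^0_{\mathrm{red}}$ is unipotent for every geometric point $x$.*

*Proof.* The implication (i)⇒(ii) follows by duality.

I) Assume (iii). To prove (i), we may suppose $\mathcal Y$ affine, so that $G_x=\operatorname{Aut}(x)$. By (L) and noetherian induction, we may replace $\mathcal X$ by the open $\mathcal U$ of 3.1.3. With the notation of that lemma, $a_!a^!\simeq\mathrm{id}$ by 3.3.4. A constructible $A$ is then a retract of $b_*b^*A\simeq b_!a_!a^!b^*A$. So $f_!A$ is a retract of $(fba)_!a^!b^*A$. This is constructible, because $fba$ is a morphism of affine schemes.

II) Assume that (ii) holds and (iii) fails.

1) Some $G_x$ contains a subgroup $H$ which is $\mathbb G_m$ or a nonzero abelian variety. Indeed, a smooth connected affine group which is not unipotent contains a nontrivial torus. A non-affine one has a nontrivial anti-affine subgroup, which is semi-abelian in characteristic $p$ [Br, 2.2].

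By spreading out and specializing, we may assume that $x$ and $H$ are defined over $S=\operatorname{Spec}l$, with $l/k$ finite. We get a representable morphism $b:BH\to\mathcal X$ with $fb=yq$, where $q:BH\to S$ is the projection and $y=f(x)$.

Let $B\in D^b_c(BH)$. By (ii) and 4.2.2, the object $y_*q_*B=f_*b_*B$ is constructible. Now $q_*B$ is a direct sum of shifts of the unit of $D(S)$. The object $y_*1$ is constructible and nonzero, so it has a nonzero stalk. The total dimension of the corresponding stalk of $y_*q_*B$ bounds the number of summands. Hence $\mathbb R\Gamma(BH,B):=\mathbb R\operatorname{Hom}(1,B)$ is bounded.

2) Let $s:S\to BH$ be the tautological map, and put $g=\dim H>0$. Shift the t-structure on $BH$ so that $s^*$ is t-exact. Since $s^*$ is conservative, the heart of $D^b_c(BH)$ has finite length.

The constructible object $Q=s_!1[2g]$ satisfies $\operatorname{Hom}(Q,B)=\mathrm H^0(s^*B)$. So it lies in degrees $\le0$, and every simple object is a quotient of $\mathcal H^0Q$. In particular, there are finitely many simple objects.

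By 1), there is thus a largest integer $N$ such that $\mathrm H^N(BH,B)\neq0$ for some simple $B$. We have $N\ge0$, since $\mathrm H^0(BH,1)\ne0$. For such a $B$, choose a nonzero map $Q\to B$. Its fiber is constructible and lies in degrees $\le0$, so its $\mathrm H^{N+1}$ vanishes. Therefore $\mathrm H^N(BH,Q)\neq0$.

3) We reach a contradiction by showing that $\mathbb R\Gamma(BH,Q)$ lies in negative degrees. If $H$ is an abelian variety, then $s$ is proper, and this complex is $K_S[2g]$.

If $H=\mathbb G_m$, factor $s$ through the open immersion $j:S\to[\mathbb P^1/\mathbb G_m]$. The target of $j$ is proper and representable over $BH$. Thus
$$\mathbb R\Gamma(BH,Q)=\mathbb R\Gamma([\mathbb P^1/\mathbb G_m],j_!1)[2].$$
On each of the two standard opens $[\mathbb A^1/\mathbb G_m]$, the cohomology of $j_!1$ is the fiber of
$$\mathbb R\Gamma([\mathbb A^1/\mathbb G_m],1)\to\mathbb R\Gamma(B\mathbb G_m,1).$$
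This fiber vanishes, because pullback along $[\mathbb A^1/\mathbb G_m]\to B\mathbb G_m$ is fully faithful by 3.3.4. The two opens meet in $S$. The Mayer–Vietoris triangle gives $\mathbb R\Gamma(BH,Q)=K_S[1]$. ∎

## References

[Ab] T. Abe, *Langlands correspondence for isocrystals and the existence of crystalline companions for curves*, J. Amer. Math. Soc. 31 (2018).

[AC] T. Abe, D. Caro, *Theory of weights in $p$-adic cohomology*, Amer. J. Math. 140 (2018).

[Be1] P. Berthelot, *$\mathcal D$-modules arithmétiques I*, Ann. Sci. École Norm. Sup. 29 (1996).

[Be2] P. Berthelot, *Introduction à la théorie arithmétique des $\mathcal D$-modules*, Astérisque 279 (2002).

[Br] M. Brion, *Anti-affine algebraic groups*, J. Algebra 321 (2009).

[C] D. Caro, *Arithmetic $\mathcal D$-modules over algebraic varieties of characteristic $p>0$*, arXiv:1909.08432.

[Ca1] D. Caro, *Stabilité de l'holonomie sur les variétés quasi-projectives*, arXiv:0810.0304.

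[Ca2] D. Caro, *Unipotent monodromy and arithmetic $\mathcal D$-modules*, arXiv:1404.5856.

[Ca3] D. Caro, *Arithmetic $\mathcal D$-modules over Laurent series fields: the relative case*, arXiv:2608.21015.

[CLO] B. Conrad, M. Lieblich, M. Olsson, *Nagata compactification for algebraic spaces*, J. Inst. Math. Jussieu 11 (2012).

[CT] D. Caro, N. Tsuzuki, *Overholonomicity of overconvergent $F$-isocrystals over smooth varieties*, Ann. of Math. 176 (2012).

[DG] V. Drinfeld, D. Gaitsgory, *On some finiteness questions for algebraic stacks*, Geom. Funct. Anal. 23 (2013).

[DK] A. Dauser, J. Kuijper, *Uniqueness of six-functor formalisms*, arXiv:2412.15780.

[EHKV] D. Edidin, B. Hassett, A. Kresch, A. Vistoli, *Brauer groups and quotient stacks*, Amer. J. Math. 123 (2001).

[HM] C. Heyer, L. Mann, *6-functor formalisms and smooth representations*, arXiv:2410.13038.

[LMB] G. Laumon, L. Moret-Bailly, *Champs algébriques*, Springer, 2000.

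[LO] Y. Laszlo, M. Olsson, *The six operations for sheaves on Artin stacks I, II*, Publ. Math. IHÉS 107 (2008).

[Lu] J. Lurie, *Higher Algebra*, 2017.

[LZ] Y. Liu, W. Zheng, *Enhanced six operations and base change theorem for higher Artin stacks*, arXiv:1211.5948.

[Ma] R. Magen, *Geometric criteria for 6-functor formalisms in the setting of pullback formalisms*, arXiv:2511.09371.

[NS] T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).

[Q] J. Qin, *The arithmetic de Rham stack*, arXiv:2608.20203.

[Sc] P. Scholze, *Six-functor formalisms*, arXiv:2510.26269.

[St] *The Stacks Project*.

[Tu] S. Tubach, *Mixed Hodge modules on stacks*, Forum Math. Sigma (2025).
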